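\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\Rset}{\mathbf R}
\newcommand{\Zset}{\mathbf Z}
\newcommand{\Nset}{\mathbf N}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof that Lipschitz Continuous\\
Differential Equations are Polynomial-Space Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawamura proved that an initial value problem with a polynomial-time computable, Lipschitz continuous right-hand side can have a polynomial-space complete solution. We prove this by one induction on quantified boolean formulas. To evaluate a formula, the solution moves by the truth values of its two subformulas, moves by a much smaller amount if it has passed a threshold, and then takes back the first two moves. No computation tableau has to be built or simulated, and no digits have to be extracted from a real number.

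\medskip
\noindent\textbf{Keywords:} computable analysis; initial value problem; Lipschitz condition; polynomial space; quantified boolean formulas.
\end{abstract}

\section{Introduction}

A continuous function $g\colon[0,1]\times\Rset\to\Rset$ determines the initial value problem
\begin{equation}\label{eq:ivp}
h(0)=0,\qquad h'(t)=g\bigl(t,h(t)\bigr),\quad t\in[0,1].
\end{equation}
By the Picard--Lindel\"of theorem, this problem has exactly one solution $h\colon[0,1]\to\Rset$ if there is a constant $Z$ such that
\begin{equation}\label{eq:lip}
|g(t,y_0)-g(t,y_1)|\le Z\,|y_0-y_1|,\qquad t\in[0,1],\ y_0,y_1\in\Rset.
\end{equation}
Ko~\cite{Ko83} asked how hard $h$ can be when $g$ is polynomial-time computable, and Kawamura~\cite{Kaw10} showed that it can be polynomial-space complete. His proof encodes quantified boolean formulas in a restricted system of difference equations, brings that system into a normal form, and simulates it in the digits of a real number. We give a simpler proof, which passes directly from a formula to a differential equation.

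Section~\ref{sec:model} recalls the model of computation and Section~\ref{sec:question} states the theorem. The whole proof is in Section~\ref{sec:proof}. Its main step is a recursion in five parts that adds the truth value of a formula to the solution. The pattern of the recursion is that of Bennett's uncomputation~\cite{Ben73} and of the register programs of Ben-Or and Cleve~\cite{BC92}. Section~\ref{sec:variants} obtains two known variants from the same construction. Section~\ref{sec:related} compares the proof with earlier ones and says what it owes to them.

\section{Complexity of real functions}\label{sec:model}

We use the model of Ko and Friedman~\cite{KF82}, with the conventions of~\cite{Kaw10}.

\subsection{Computing real functions}

A \emph{name} of a real number $t$ is a string function $A$ such that, for each $m\in\Nset$, the string $A(0^m)$ denotes $\lfloor2^mt\rfloor$ or $\lceil2^mt\rceil$ in signed binary.

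\begin{definition}
An oracle Turing machine \emph{computes} a real function on a compact interval or rectangle if, with any names of the arguments as oracles, it computes a name of the value. The function is \emph{polynomial-time} (\emph{polynomial-space}) \emph{computable} if some such machine uses time (space, including the query tape) polynomial in $m$ on input $0^m$.
\end{definition}

The following special case of a standard criterion is all we need. Rational numbers are written as fractions of binary integers.

\begin{lemma}\label{lem:rational}
Let $g\colon[0,1]\times[-1,1]\to\Rset$ be $1$-Lipschitz in each variable. If its values at rational points are rational and can be found exactly in polynomial time, then $g$ is polynomial-time computable.
\end{lemma}

\begin{proof}
On input $0^m$, query the names of $t$ and $y$ at $0^{m+2}$. This gives a rational point $(t',y')$ of the domain with $|g(t',y')-g(t,y)|<2^{-m-1}$. Output an integer nearest to $2^mg(t',y')$. Its distance from $2^mg(t,y)$ is less than $1$, so it is the floor or the ceiling of that number.
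\end{proof}

\subsection{Completeness}

We identify a language with its characteristic function.

\begin{definition}\label{def:reduction}
A language $L$ \emph{reduces} to $h\colon[0,1]\to\Rset$ if there are polynomial-time string functions $R$, $S$, $T$ such that, for each string $u$, the function $S(u,\cdot)$ is a name of some $t\in[0,1]$, and $L(u)=R(u,A(T(u)))$ for every name $A$ of $h(t)$.
\end{definition}

We call $h$ \emph{$\PSPACE$-hard} if every language in $\PSPACE$ reduces to it, and \emph{polynomial-space complete} if it is also polynomial-space computable. These reductions compose with polynomial-time many-one reductions of languages, so for hardness it suffices to reduce one $\PSPACE$-complete language.

\section{Ko's question and Kawamura's theorem}\label{sec:question}

Ko's question concerns pairs of functions with the following property.
\begin{itemize}
\item[$(*)$] $g$ and $h$ satisfy \eqref{eq:ivp} and \eqref{eq:lip}, and $g$ is polynomial-time computable.
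\end{itemize}
As in~\cite{Kaw10}, the last clause refers to the restriction of $g$ to a compact rectangle containing the graph of $h$. For us this rectangle is $[0,1]\times[-1,1]$. Ko~\cite{Ko83} showed, using Euler's method, that $(*)$ makes $h$ polynomial-space computable. The matching lower bound is the result we reprove.

\begin{theorem}[Kawamura~\cite{Kaw10}]\label{thm:main}
For some $g$ and $h$ satisfying $(*)$, the solution $h$ is $\PSPACE$-hard, and hence polynomial-space complete.
\end{theorem}

Our hardness proof relies on two outside facts. One is the Picard--Lindel\"of theorem. The other is that deciding the truth of a closed prenex quantified boolean formula is $\PSPACE$-complete under polynomial-time many-one reductions~\cite{SM73}.

\section{Proof of the theorem}\label{sec:proof}

We state one lemma, deduce the theorem from it, and then prove the lemma.

\subsection{Building blocks}

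A \emph{formula} will mean a closed prenex quantified boolean formula, in which the constants $0$ and $1$ may occur. We write $[\varphi]\in\{0,1\}$ for the truth value of $\varphi$.

A \emph{$K$-block} on a compact interval $I$ is a function $G\colon I\times\Rset\to\Rset$ that is $K$-Lipschitz in each variable and vanishes whenever its first argument is an endpoint of $I$. It \emph{takes $y$ to $z$} if the solution of $x'(t)=G(t,x(t))$ with value $y$ at the left end of $I$ has value $z$ at the right end. Since blocks vanish at their ends, $K$-blocks on finitely many consecutive intervals join to form a $K$-block, and their effects compose.

\begin{lemma}\label{lem:main}
Let $\varphi$ be a formula with $n$ quantifiers, let $\sigma\in\{+1,-1\}$, let $\delta\in(0,1/12]$ be rational, and let $I\subseteq[0,1]$ be an interval with distinct rational endpoints. There is a function $G_\varphi^\sigma\colon I\times\Rset\to\Rset$, depending also on $\delta$, such that
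\begin{enumerate}
\item[\textup{(a)}] $G_\varphi^\sigma$ is a $K$-block for $K=6\cdot25^n\delta/|I|^2$;
\item[\textup{(b)}] it takes $y$ to $y+\sigma[\varphi]\delta^{n+1}$ whenever $|y|\le3\delta^{n+1}$;
\item[\textup{(c)}] at rational points $(t,y)$ its value is rational, and can be found exactly from $(\varphi,\sigma,\delta,I,t,y)$ in polynomial time.
\end{enumerate}
\end{lemma}

\subsection{Putting the blocks together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a binary string, and let $\varphi$ be the formula it encodes (the constant $0$ if it encodes none). Put $\ell=|u|+1$, so that $\varphi$ has $n\le\ell$ quantifiers. Let $k<2^\ell$ be the integer with binary notation $1u$. Every positive integer $k$ arises from exactly one $u$, so the intervals
\[
I_u=\Bigl[1-\frac1k,\ 1-\frac1{k+1}\Bigr]
\]
tile $[0,1)$. Using Lemma~\ref{lem:main} with $\delta=2^{-14\ell}$, let $g$ be $G_\varphi^+$ on the left half of $I_u$ and $G_\varphi^-$ on the right half. Let $g(1,y)=0$.

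\emph{The Lipschitz condition.} Each half of $I_u$ has length $1/(2k(k+1))\ge4^{-\ell}/2$, so the constant in (a) is at most
\begin{equation}\label{eq:constant}
24\cdot\bigl(400/2^{14}\bigr)^\ell<1.
\end{equation}
Hence $g$ is $1$-Lipschitz in each variable on $[0,1)\times\Rset$. As $g$ vanishes at times arbitrarily close to $1$, we get $|g(t,y)|\le1-t$, so $g$ is $1$-Lipschitz in each variable on all of $[0,1]\times\Rset$. Thus \eqref{eq:ivp} has a unique solution $h$, and $|h|\le1$.

\emph{Computability.} A rational $t<1$ lies in the interval $I_u$ with $k=\lfloor1/(1-t)\rfloor$. This $k$ is at most the denominator of $t$, so we can find $u$, $I_u$ and $\delta$ in polynomial time. By (c) and Lemma~\ref{lem:rational}, $g$ is polynomial-time computable. This establishes $(*)$.

\emph{Hardness.} By (b), the left half of $I_u$ takes $0$ to $[\varphi]\delta^{n+1}$, and the right half takes this back to $0$. So $h$ vanishes at the endpoints of every $I_u$, and at the midpoint $c_u$ we have
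\[
h(c_u)=[\varphi]\cdot2^{-14\ell(n+1)}.
\]
Every name of $h(c_u)$ therefore returns the integer $[\varphi]$ on the query $T(u)=0^{14\ell(n+1)}$. Let $S(u,v)$ denote $\lfloor2^{|v|}c_u\rfloor$ and let $R$ read off the returned integer. These functions reduce the set of true formulas to $h$.
\end{proof}

\subsection{Constructing the blocks}\label{sec:construct}

For a formula $\varphi$ with $n\ge1$ quantifiers, let $\varphi_0$ and $\varphi_1$ be obtained by removing the outermost quantifier and setting its variable to $0$ and to $1$. Put $\theta=1$ if that quantifier is $\exists$, and $\theta=2$ if it is $\forall$. Then
\[
[\varphi]=1\iff[\varphi_0]+[\varphi_1]\ge\theta.
\]
The block for $\varphi$ will add the values of $\varphi_0$ and $\varphi_1$, test the sum against $\theta$, and subtract the two values again. It records the outcome of the test on a scale smaller by the factor $\delta$. This keeps the Lipschitz constant of the test small, and it keeps the outcome from disturbing the subtraction.

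\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $f\colon\Rset\to[-\delta,\delta]$ be $3\delta$-Lipschitz. The \emph{pulse} of $f$ on an interval $[a,a+\tau]\subseteq[0,1]$ is the function
\[
(t,y)\mapsto\beta(t)f(y),\qquad\text{where}\quad\beta(t)=6(t-a)(a+\tau-t)/\tau^3.
\]
The factor $\beta$ vanishes at both ends and has integral $1$, and it satisfies $0\le\beta\le3/(2\tau)$ and $|\beta'|\le6/\tau^2$. So the pulse is a $(6\delta/\tau^2)$-block. Moreover,
\begin{equation}\label{eq:pulse}
\text{if $f=d$ on the segment from $y$ to $y+d$, then the pulse takes $y$ to $y+d$,}
\end{equation}
because $t\mapsto y+d\int_a^t\beta$ is then a solution.

We define $G_\varphi^\sigma$ by recursion on $n$, keeping $\delta$ fixed. For $n=0$, it is the pulse on $I$ of the constant $\sigma[\varphi]\delta$, and (a) and (b) hold by what we have just seen. For $n\ge1$, put $\eps=\delta^n$ and
\[
f(y)=\begin{cases}
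0&\text{if }y\le(\theta-\frac23)\eps,\\[2pt]
\sigma\delta\eps&\text{if }y\ge(\theta-\frac13)\eps,
\end{cases}
\]
with linear interpolation in between. Then $|f|\le\delta$ and $f$ is $3\delta$-Lipschitz. Cut $I$ into five equal parts, and let $G_\varphi^\sigma$ consist, from left to right, of
\begin{equation}\label{eq:five}
G_{\varphi_0}^+,\qquad G_{\varphi_1}^+,\qquad\text{the pulse of }f,\qquad G_{\varphi_0}^-,\qquad G_{\varphi_1}^-.
\end{equation}

(a) By induction, each of the five parts is a block with constant $6\cdot25^{n-1}\delta/(|I|/5)^2=K$.

(b) Let $|y|\le3\delta\eps$, and write $v_i=[\varphi_i]$ and $d=\sigma[\varphi]\delta\eps$. Both $|y|$ and $|y+d|$ are at most $4\delta\eps\le\eps/3$. We claim that the five parts act as follows:
\[
y\ \mapsto\ y+v_0\eps\ \mapsto\ y+(v_0+v_1)\eps\ \mapsto\ y+d+(v_0+v_1)\eps\ \mapsto\ y+d+v_1\eps\ \mapsto\ y+d.
\]
All these numbers lie in $[-3\eps,3\eps]$, so the induction hypothesis gives the first two steps and the last two. The segment spanned by the middle step lies within $\eps/3$ of $(v_0+v_1)\eps$. If $\varphi$ is true, then $v_0+v_1\ge\theta$, so $f=\sigma\delta\eps=d$ on this segment. If $\varphi$ is false, then $v_0+v_1\le\theta-1$, so $f=0=d$ on it. In both cases \eqref{eq:pulse} gives the middle step.

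(c) To evaluate \eqref{eq:five} at $(t,y)$, we enter only one part, namely one that contains $t$. After at most $n$ such descents we reach a pulse. Its interval comes from $I$ by at most $n$ divisions into fifths. Its function $f$ is determined by a sign, a power $\delta^j$ with $j\le n+1$, and either a threshold $\theta$ or the truth value of a formula without variables. All these data have polynomial size and are found in polynomial time, and a fixed number of rational operations then gives the value.
\end{proof}

\section{Other versions of the theorem}\label{sec:variants}

The proof of Theorem~\ref{thm:main} is now complete. Two known variants follow from the same blocks.

\subsection{The final value}

A language $L$ \emph{reduces} to a real number if there are polynomial-time functions $R$ and $S$ with $L(u)=R(A(S(u)))$ for all strings $u$ and all names $A$ of that number.

\begin{theorem}[Kawamura~\cite{Kaw10}]
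Every language $L\subseteq\{0\}^*$ in $\PSPACE$ reduces to $h(1)$ for some $g$ and $h$ satisfying $(*)$.
\end{theorem}

\begin{proof}
From $0^k$ we can compute in polynomial time a formula $\varphi^{(k)}$ with truth value $L(0^k)$. By padding, it has exactly $p(k)$ quantifiers for a nondecreasing polynomial $p$. On $[2^{-k-1},2^{-k}]$, let $g$ be the block $G^+_{\varphi^{(k)}}$ with $\delta_k=2^{-5p(k)-2k-5}$, and let $g(0,y)=0$. The constants in (a) are at most $3/4$. As in Section~\ref{sec:together}, $g$ is $1$-Lipschitz in each variable and polynomial-time computable, and now $|g(t,y)|\le t$.

The numbers $\eps_k=\delta_k^{p(k)+1}$ are powers of $2$ with $\eps_{k+1}\le\eps_k/4$. Put $y_k=\sum_{j\ge k}L(0^j)\eps_j$. Since $y_{k+1}\le\eps_k/3$, the $k$th block takes $y_{k+1}$ to $y_k$ by (b). These trajectories join into a solution on $(0,1]$ whose value and derivative tend to $0$ at $0$. Thus $h(1)=y_0$, and
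\[
4h(1)/\eps_k\in16\Zset+4L(0^k)+[0,4/3].
\]
If $N$ is the floor or ceiling of this number, then $L(0^k)=\lfloor N/4\rfloor\bmod4$. For an input outside $\{0\}^*$, apply the same rule to the floor or ceiling of $h(1)\in[0,1]$, which yields $0$.
\end{proof}

\subsection{Differentiable right-hand sides}

\begin{theorem}[Kawamura, Ota, R\"osnick and Ziegler~\cite{KORZ14}]
In Theorem~\ref{thm:main}, $g$ can be taken to be continuously differentiable.
\end{theorem}

\begin{proof}
In Section~\ref{sec:construct}, use $\beta(t)=30(t-a)^2(a+\tau-t)^2/\tau^5$, and interpolate $f$ by a rescaled copy of $3x^2-2x^3$ on $[0,1]$. Now $\beta\le15/(8\tau)$, $|\beta'|\le6/\tau^2$ and $|f'|\le9\delta/2$. So Lemma~\ref{lem:main} holds with $9$ in place of $6$, and \eqref{eq:constant} holds with $36$ in place of $24$. Each pulse is $C^1$, and both its partial derivatives vanish at its end times, so $g$ is $C^1$ on $[0,1)\times\Rset$. By the new form of \eqref{eq:constant}, both partial derivatives tend uniformly to $0$ as $t\to1$. Hence $g$ is $C^1$ on $[0,1]\times\Rset$.
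\end{proof}

The function $g$ in~\cite{KORZ14} is in addition infinitely differentiable in $t$.

\section{Related work}\label{sec:related}

The earlier proofs of Theorem~\ref{thm:main} known to us all go through the difference equations of~\cite{Kaw10}. The smooth version in~\cite{KORZ14} quotes their hardness and simulates them by smoother functions. Kawamura and Cook~\cite{KC12} relativize the same argument to treat the operator that takes $g$ to $h$. The results of Blanc and Bournez~\cite{BB24} and of Blanc~\cite{Bla26} also connect differential equations with polynomial space, but concern other problems: characterizing that class, and reachability in robust systems.

Several ideas in our proof are Kawamura's. He reduces from quantified boolean formulas and treats a quantifier as a test on the sum of two bits. He stores successive levels on geometrically decreasing scales, so that the feedback is weak, and he cancels intermediate values. He also gives each input its own interval, on whose second half the solution returns to $0$. Computing, using and then erasing a value goes back to Bennett~\cite{Ben73}. The form of Lemma~\ref{lem:main}(b), in which a recursive program adds or subtracts the value of a formula to a register that need not be empty, follows Ben-Or and Cleve~\cite{BC92}; it is also central to catalytic computation~\cite{BCKLS14}.

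What is new here is to run this recursion on the differential equation itself, with an induction hypothesis that tolerates a small offset in the initial value. This removes the following steps of the earlier proof.
\begin{itemize}
\item \emph{The tableau.} The difference equations, the encoding of assignments by exclusive ors of the bits of the time, and the analysis of which summands cancel are replaced by \eqref{eq:five}.
\item \emph{The normal form.} We need not arrange afterwards that one row is active at a time and that the auxiliary rows end at zero. The corresponding properties are built into \eqref{eq:five}.
\item \emph{Digit extraction.} The simulation in~\cite{Kaw10} handles arbitrary tableaux, so it must isolate one digit of $y$, reduce it modulo $4$, and interpolate between the cases. When one of our tests runs, nothing is stored on a larger scale than the sum being tested, so a single ramp suffices.
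\item \emph{The explicit solution.} We need no closed formula for $h$, and hence no verification that such a formula satisfies the equation. Only values at the ends of blocks matter.
\item \emph{Families of real functions.} There is no intermediate computable family to be rescaled. The one function $g$ is evaluated exactly at rational points.
\end{itemize}

The construction does not give $\PSPACE$-hardness for twice continuously differentiable $g$, since the second derivative of a smoothed test has order $\delta/\eps=\delta^{1-n}$. For that case, hardness for the counting hierarchy is proved in~\cite{KORZ14}.

\end{document}
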